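# A Short Completeness Proof for Synchronous $\mathsf{F}_1$-Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagemaker, Bonsangue, Kappé, Rot and Silva showed that the axiom system $\mathsf{SF}_1$ is sound and complete for regular expressions with a synchronous product. Their proof uses partial derivatives and linear systems to reduce the claim to Salomaa's completeness theorem. We give a direct proof that needs none of these. It consists of one induction on terms and one choice of a minimal spanning set, modelled on the textbook proof of Nakayama's lemma.

## 1 Introduction

*Kleene algebra* describes programs built by choice, sequencing and iteration. Its equations are those of regular languages, which have been axiomatised by Salomaa [10] using unique fixpoints and by Kozen [6] using least fixpoints.

*Synchronous Kleene algebra* (*SKA*), due to Prisacariu [9], adds an operator $\times$ that runs two programs in lock-step. Wagemaker et al. [12] found that the SKA axioms do not prove the valid equation $a^*\times a^*=a^*$. They introduced a system $\mathsf{SF}_1$ based on Salomaa's axioms, and their main theorem states that two terms are provably equal in $\mathsf{SF}_1$ exactly when they denote the same language.

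The proof in [12] has several layers. It defines partial derivatives, bounds the reachable terms, and proves that every term equals its expansion in derivatives. It then solves the resulting linear system to obtain a term in normal form, and translates the semantics of normal forms to ordinary languages. Finally it invokes Salomaa's theorem, whose own proof builds and compares a second family of linear systems.

This paper proves the same theorem from the axioms alone, in two steps. First, we work with terms modulo provable equality and ask only that each element lie in *some* finite set that is stable under one-step expansion. Every operator, including $\times$, preserves this property for a reason that takes at most a few lines. Second, we consider the pairs of elements of such a set that have the same language. The unique fixpoint axiom shows that any member of a spanning set for these pairs is redundant, so all the pairs are trivial. The outline is Salomaa's and the ingredients are classical; our contribution is a form of the argument in which no derivative, normal form or matrix has to be constructed.

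Section 2 fixes notation, and Section 3 recalls $\mathsf{SF}_1$. The two steps are carried out in Sections 4 and 5. Section 6 discusses earlier work and Section 7 concludes. The routine verification of soundness is in the appendix.

## 2 Preliminaries

*Languages.* Fix a finite alphabet $\Sigma$, and let $\Gamma$ be the set of its non-empty subsets. A *synchronous language* is a set of words over $\Gamma$. Union, concatenation and star of languages are as usual, and $\varepsilon$ is the empty word. For words $u,v$, letters $A,B\in\Gamma$ and languages $K,L$, put
$$u\times\varepsilon=u=\varepsilon\times u,\qquad (Au)\times(Bv)=(A\cup B)(u\times v),$$
$$K\times L=\{u\times v: u\in K,\ v\in L\},\qquad H(K)=K\cap\{\varepsilon\}.$$

*Sums.* For a subset $X$ of an idempotent semiring, $\langle X\rangle$ denotes the set of finite sums of elements of $X$, including the empty sum $0$. By idempotence, $\langle X\rangle$ is finite whenever $X$ is. Products are applied to sets elementwise, so that $XY=\{xy:x\in X,\ y\in Y\}$. The symbol $\times$ never denotes a Cartesian product.

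## 3 Synchronous $\mathsf{F}_1$-Algebra

We recall the system of [12]. Its *terms* are
$$e,f::=0\mid 1\mid a\in\Sigma\mid e+f\mid e\cdot f\mid e\times f\mid e^*\mid H(e).$$
A *semilattice term* is a term built from letters using only $\times$.

**Definition 3.1 (Axioms of $\mathsf{SF}_1$).** The relation $\equiv$ is the least congruence on terms that satisfies the following, for all terms $e,f,g$ and all semilattice terms $\alpha,\beta$.

- **(A1)** The laws of an idempotent semiring for $+,\cdot,0,1$.
- **(A2)** $e^*\equiv 1+ee^*\equiv 1+e^*e$, and *loop tightening*: $(e+1)^*\equiv e^*$.
- **(A3)** The operator $\times$ is associative and commutative, with $e\times1\equiv e$, $\ e\times0\equiv0$ and $e\times(f+g)\equiv e\times f+e\times g$.
- **(A4)** $\alpha\times\alpha\equiv\alpha$, and *synchrony*: $(\alpha e)\times(\beta f)\equiv(\alpha\times\beta)(e\times f)$.
- **(A5)** $H(0)\equiv0$, $\ H(1)\equiv1$, $\ H(\alpha)\equiv0$, $\ H(e^*)\equiv H(e)^*$, and $H(e\circ f)\equiv H(e)\circ H(f)$ for $\circ\in\{+,\cdot,\times\}$.
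- **(A6)** *Unique fixpoints*: if $H(f)\equiv0$ and $e+fg\equiv g$, then $f^*e\equiv g$.

### 3.1 The Language Model

The language $[\![e]\!]$ of a term is defined by $[\![0]\!]=\emptyset$, $[\![1]\!]=\{\varepsilon\}$ and $[\![a]\!]=\{\{a\}\}$, reading $+$ as union and the other operators as in Section 2. In particular, a semilattice term whose set of letters is $A$ denotes $\{A\}$.

**Lemma 3.2 (Soundness).** *If $e\equiv f$, then $[\![e]\!]=[\![f]\!]$.*

### 3.2 Terms Modulo the Axioms

From now on we calculate in the algebra $T$ of terms modulo $\equiv$, where provable equality is just equality. By Lemma 3.2, the map $[\![-]\!]$ is well defined on $T$. We have to show that it is injective.

Let $S\subseteq T$ consist of the classes of semilattice terms; it is closed under $\times$. Two semilattice terms with the same set of letters are equal in $T$, by associativity, commutativity and idempotence. Two with different sets of letters have different languages. We may therefore identify $S$ with the finite set $\Gamma$, so that $[\![\alpha]\!]=\{\alpha\}$ for $\alpha\in S$.

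We need only one fact about $H$, which is immediate from (A5). For $c\in\{0,1\}$ and finitely many $\alpha_i\in S$ and $t_i\in T$,
$$H\Big(c+\sum_i\alpha_it_i\Big)=c.\tag{1}$$

## 4 A Finiteness Theorem for $\mathsf{SF}_1$

In this section we show that every element of $T$ can be unfolded indefinitely within a finite set.

**Definition 4.1 (Stable set).** For $X\subseteq T$, let $E(X)=\langle\{1\}\cup SX\rangle$. The set $X$ is *stable* if $X\subseteq E(X)$.

Thus $X$ is stable when each of its elements is a finite sum whose summands are $1$ or have the form $\alpha x$, with $\alpha\in S$ and $x\in X$. The operator $E$ is monotone, and $E(X)$ is closed under finite sums. Hence, if $X$ and $Y$ are finite and stable, so are $X\cup Y$ and $\langle X\rangle$.

**Theorem 4.2 (Finiteness).** *Every element of $T$ belongs to a finite stable set.*

*Proof.* We use induction on a term representing the element. The set $\{0,1\}\cup S$ is stable, since $\alpha=\alpha\cdot1$. This settles the constants and the letters.

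For the inductive step, let $e$ and $f$ belong to finite stable sets. Taking a union, we obtain one finite stable set $X$ containing $0,1,e,f$. Write $e=c+e'$ with $c\in\{0,1\}$ and $e'\in\langle SX\rangle$.

- The sum $e+f$ belongs to $\langle X\rangle$.

- The element $H(e)$ equals $c$ by (1), so it belongs to $X$.

- The product $ef$ belongs to $Y=X\cup Xf$. We have $X\subseteq E(X)\subseteq E(Y)$, and in particular $f\in E(Y)$. Multiplying $X\subseteq E(X)$ on the right by $f$ gives
$$Xf\subseteq\langle\{f\}\cup SXf\rangle\subseteq E(Y).$$
So $Y$ is stable.

- The star $e^*$ belongs to $Y=Xe^*$, because $1\in X$. We have $e^*=(e')^*$, trivially if $c=0$ and by loop tightening if $c=1$. Hence $e^*=1+e'e^*\in E(Y)$. Multiplying $X\subseteq E(X)$ on the right by $e^*$ gives
$$Y\subseteq\langle\{e^*\}\cup SY\rangle\subseteq E(Y).$$
So $Y$ is stable.

- The synchronous product $e\times f$ belongs to $Y=X\times X$, and $X\subseteq Y$ because $1\in X$. Expand both factors of an element of $Y$ and distribute. The result is a finite sum of elements of the forms
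$$1\times1=1,\qquad(\alpha x)\times1=1\times(\alpha x)=\alpha x,\qquad(\alpha x)\times(\beta y)=(\alpha\times\beta)(x\times y),$$
with $\alpha,\beta\in S$ and $x,y\in X$. All of these lie in $E(Y)$, so $Y$ is stable. ∎

## 5 Completeness of $\mathsf{SF}_1$

We now turn to pairs of elements of $T$. They are added componentwise, and multiplied on the left by $t\cdot(x,y)=(tx,ty)$. For a finite set $Q$ of pairs, put
$$\operatorname{span}Q=\Big\{(d,d)+\sum_{q\in Q}t_q\,q\;:\;d\in T,\ t_q\in T\Big\}.$$
This is the least set that contains $Q$ and all pairs $(d,d)$, and is closed under addition and left multiplication. In particular, $P\subseteq\operatorname{span}Q$ implies $\operatorname{span}P\subseteq\operatorname{span}Q$.

The next lemma is the only place where the completeness proof uses unique fixpoints.

**Lemma 5.1.** *Let $R$ be a finite set of pairs. Suppose that every $p\in R$ can be written as*
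$$p=(c,c)+\sum_{\alpha\in S}\alpha\,p_\alpha\qquad\text{with } c\in\{0,1\}\text{ and all }p_\alpha\in R.\tag{2}$$
*Then $x=y$ for every $(x,y)\in R$.*

*Proof.* Choose a minimal $Q\subseteq R$ such that $R\subseteq\operatorname{span}Q$. It suffices to show that $Q$ is empty, since $\operatorname{span}\emptyset$ consists of the pairs $(d,d)$.

Suppose that $p\in Q$, and let $Q'=Q\setminus\{p\}$. Each $p_\alpha$ in (2) lies in $\operatorname{span}Q$, so $p_\alpha=q_\alpha+t_\alpha p$ for some $q_\alpha\in\operatorname{span}Q'$ and $t_\alpha\in T$. Substituting in (2) gives
$$p=q+tp,\qquad\text{where}\quad q=(c,c)+\sum_{\alpha\in S}\alpha q_\alpha\in\operatorname{span}Q'\quad\text{and}\quad t=\sum_{\alpha\in S}\alpha t_\alpha.$$
By (1) we have $H(t)=0$. Applying (A6) in each component yields $p=t^*q\in\operatorname{span}Q'$. Hence $R\subseteq\operatorname{span}Q\subseteq\operatorname{span}Q'$, contradicting the minimality of $Q$. ∎

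Applying the lemma inside a stable set gives the main theorem of [12].

**Theorem 5.2 (Soundness and Completeness).** *For all terms $e$ and $f$,*
$$e\equiv f\iff[\![e]\!]=[\![f]\!].$$

*Proof.* The forward implication is Lemma 3.2. Conversely, suppose that $[\![e]\!]=[\![f]\!]$. By Theorem 4.2, the classes of $e$ and $f$ lie in a common finite stable set $X$. The set $V=\langle X\rangle$ is finite, stable and closed under finite sums. Let
$$R=\{(x,y): x,y\in V,\ [\![x]\!]=[\![y]\!]\}.$$

Take $(x,y)\in R$. Expanding $x$ and $y$, and collecting the summands that begin with the same element of $S$, we get
$$x=c+\sum_{\alpha\in S}\alpha x_\alpha,\qquad y=d+\sum_{\alpha\in S}\alpha y_\alpha,$$
with $c,d\in\{0,1\}$ and $x_\alpha,y_\alpha\in V$. Taking languages, we see that $c=1$ if and only if $\varepsilon\in[\![x]\!]$, and that $[\![x_\alpha]\!]=\{w:\alpha w\in[\![x]\!]\}$. The same holds for $y$. Since $[\![x]\!]=[\![y]\!]$, it follows that $c=d$ and that $(x_\alpha,y_\alpha)\in R$ for every $\alpha$.

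So $R$ satisfies the hypothesis of Lemma 5.1. As $(e,f)\in R$, we conclude that $e=f$ in $T$, that is, $e\equiv f$. ∎

*Remark 5.3.* The completeness argument never uses the axioms $e^*\equiv1+e^*e$, $\ H(e^*)\equiv H(e)^*$ or $H(e\times f)\equiv H(e)\times H(f)$. It uses associativity of $\times$ only for semilattice terms. The correspondingly smaller system is therefore complete as well, and generates the same congruence.

*Remark 5.4.* If we delete $\times$ and take $S=\Gamma=\Sigma$, the same argument proves Salomaa's theorem in the form quoted in [12]. The synchronous product costs just one extra case in Theorem 4.2.

## 6 Related Work

Theorem 5.2 is due to Wagemaker et al. [12], and theirs is the only earlier proof of it that we know. Our Theorem 4.2 does the work of their termination, continuation and reach functions, their closure lemma for reachable terms, and their fundamental theorem. The saving comes from working modulo the axioms and asserting only that an expansion exists. One induction then gives the expansions, their finiteness and their closure together. Lemma 5.1 replaces their construction of unique solutions to linear systems. Their normal form theorem, translation of semantics and appeal to Salomaa's theorem have no counterpart here.

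The plan of the proof comes from Salomaa [10]. He characterises each expression by finitely many guarded equations, pairs the equations of two equivalent expressions, and eliminates unknowns. His equations have one summand per letter, so his induction performs product and subset constructions along the way. We allow arbitrary sums during the induction and pass to $\langle X\rangle$ once, at the end. Schmid, Rot and Silva [11] give a coalgebraic account of completeness proofs of this kind.

Stable sets are a version, modulo the axioms, of Mirkin's prebases [7] and of the sets of partial derivatives of Antimirov [1]. Broda et al. [4] extended partial derivatives to SKA, and the sets in our induction closely follow the reach function of [12]. The word "stable" and the style of the closure argument come from the theory of rational series, where finitely generated stable submodules are used to treat sum, product, star and Hadamard product [3, Chapter 1].

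The proof of Lemma 5.1 is borrowed from the proof of Nakayama's lemma by a minimal set of generators [2, Proposition 2.6]. Here $t^*$ plays the part of $(1-t)^{-1}$, and pairs compensate for the absence of subtraction. It can also be read as Salomaa's elimination [10, Lemma 2], arranged so that the coefficients of the reduced system never have to be computed.

For least fixpoint axioms, Kappé [5] gives an elementary completeness proof for Kleene algebra using transformation automata and solutions of linear systems. SKA has also been fitted into Kleene algebra with hypotheses, a framework in which completeness is obtained by reduction to an existing completeness theorem; see Mulder, Pous and Wagemaker [8] for references.

## 7 Conclusions and Further Work

Completeness of $\mathsf{SF}_1$ follows from two facts: every element lies in a finite stable set, and a finite set of pairs satisfying (2) contains only trivial pairs. The second fact uses no axiom about $\times$, so the argument should adapt to other operators that preserve finite stability. A natural case to try is $\mathsf{SF}_1$ with tests, whose completeness is conjectured in [12] and which we have not treated here.

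## A Appendix

**Lemma 3.2 (Soundness).** *If $e\equiv f$, then $[\![e]\!]=[\![f]\!]$.*

*Proof.* Having the same language is a congruence on terms, so it suffices to check that it satisfies (A1)–(A6). The laws (A1) and (A2) hold for languages over any alphabet.

For (A3), pad each word with copies of $\emptyset$ to an infinite sequence of subsets of $\Sigma$. This encoding is injective and turns $\times$ into pointwise union. Hence $\times$ is associative and commutative on words, with unit $\varepsilon$. Its elementwise extension to languages inherits these laws, distributes over union, and has the empty language as a zero.

For (A4), let $\alpha$ and $\beta$ denote $\{A\}$ and $\{B\}$. The two axioms follow from $A\cup A=A$ and $(Au)\times(Bv)=(A\cup B)(u\times v)$.

For (A5), the equations for $0$, $1$ and $\alpha$ are immediate. The word $\varepsilon$ lies in $K\cup L$ exactly when it lies in $K$ or in $L$. It lies in $KL$, or in $K\times L$, exactly when it lies in both. Also, $H(K^*)=\{\varepsilon\}=H(K)^*$.

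For (A6), suppose that $\varepsilon\notin L$ and $Z=K\cup LZ$. Whether a word belongs to $Z$ is then determined by $K$, $L$ and the strictly shorter words of $Z$. By induction on length, the equation has at most one solution. Since $L^*K$ is a solution, $Z=L^*K$. ∎
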